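\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kt}{\mathbf{K3}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\Kft}{\mathbf{K4.3}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Sft}{\mathbf{S4.3}}
\newcommand{\Sv}{\mathbf{S5}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\BW}{\mathbf{BW}}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\M}{\mathfrak M}
\newcommand{\Log}{\mathsf{Log}\,}
\newcommand{\Fr}{\mathsf{Fr}\,}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\D}{\Diamond}
\newcommand{\step}{\rightsquigarrow}
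\newcommand{\com}{\mathit{com}}
\newcommand{\pl}{\mathbin{\|}}

\begin{document}

\title{Commutators with a Tree-Omitting Component\\ and the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurucz showed that commutators such as $[\Kft,\K]$ and $[\Sft,\Sv]$, whose first component has weakly connected frames, lack the finite model property (fmp). Weak connectedness forbids one particular tree, the two-pronged fork. We show that forbidding any finite tree has the same effect. If $L_0$ is a transitive logic of infinite depth that omits a finite tree, and is canonical, or a cofinal subframe logic, or of finite width, then no logic between $[L_0,\K]$ and $L_0\times\Sv$ has the fmp. It follows that $\Sf$ is the only universally axiomatisable logic of infinite depth above $\Sf$ whose commutator with $\K$ or $\Sv$ has the fmp. Commutators of the non-transitive logics of bounded width lack the fmp as well. When both components are transitive, of finite width and of infinite depth, confluence is not needed. In particular, the logic of two commuting $\Kft$-operators lacks the fmp, which answers a question of Kurucz. On the other hand, none of the three interaction axioms can be dropped from our main theorem.
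\end{abstract}

\section{Introduction}\label{intro}

A modal logic $L$ has the \emph{finite model property} (\emph{fmp}) if each formula outside $L$ is refuted in some finite frame for $L$. For unimodal logics with transitive frames there are broad sufficient conditions. For instance, all cofinal subframe logics have the fmp \cite{Zakh96}, and hence so does the logic of any class of transitive frames defined by universal first-order sentences. We ask how much of this survives when a second, interacting modality is added.

The interaction we consider comes from two-dimensional modal logic \cite{GS98,GKWZ03}. The \emph{commutator} $[L_0,L_1]$ of two unimodal logics is obtained from their fusion $L_0\oplus L_1$ by adding the axioms
\begin{equation}\label{axioms}
\Box_1\Box_0p\to\Box_0\Box_1p,\qquad \Box_0\Box_1p\to\Box_1\Box_0p,\qquad \D_0\Box_1p\to\Box_1\D_0p .
\end{equation}
In a frame $(W,R_0,R_1)$ these express, in order, the following conditions:

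\medskip\noindent
(lcom)\quad if $xR_0yR_1z$, then $xR_1uR_0z$ for some $u$;

\smallskip\noindent
(rcom)\quad if $xR_1yR_0z$, then $xR_0uR_1z$ for some $u$;

\smallskip\noindent
(conf)\quad\ if $xR_1y$ and $xR_0z$, then $yR_0u$ and $zR_1u$ for some $u$.

\medskip\noindent
The earlier results closest to ours are these.

(I) Gabbay and Shehtman \cite{GS98,Sheh05} prove the fmp of $[L,\K]$ and $[L,\Sv]$ for finitely Horn axiomatisable $L$. In particular, if $L_0\in\{\Kf,\Sf\}$ and $L_1\in\{\K,\Sv\}$, then $[L_0,L_1]$ has the fmp and coincides with the product logic $L_0\times L_1$.

(II) Gabelaia, Kurucz, Wolter and Zakharyaschev \cite{GKWZ05} prove that the fmp fails when \emph{both} components are transitive and of infinite depth. This leaves out second components like $\K$, $\Sv$ and the difference logic $\Diff$.

(III) Kurucz \cite{Kur17} treats these second components, provided that the first one is \emph{weakly connected}: any two distinct successors of a point are related. (The case of $\mathbf{GL.3}$ is due to Gabelaia \cite{Gab05}.) Her Theorem~1 covers $[\Kt,\K]$, where $\Kt$ is the logic of all weakly connected frames, and her Theorem~2 covers logics like $\Kft\times\Sv$ and $\Sft\times\Sv$. She asks whether the logic of two commuting $\Kft$-operators, without confluence, has the fmp.

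(IV) More recent work on products with $\Sv$ concerns local tabularity \cite{SS24}, which requires finite depth, and axiomatisations of $\GL\times\Sv$ and $\Grz\times\Sv$ \cite{BK25}.

\medskip
The first components in (I) and (III) are at opposite extremes: the frames for $\Kf$ and $\Sf$ contain all finite trees, while weakly connected frames do not branch at all. In this paper we consider the logics in between. Our main theorem says that the fmp forces branching wherever an infinite descending chain can occur. By iterating it, we show that for large classes of transitive first components of infinite depth the fmp forces \emph{every} finite tree. This yields a converse to (I): among the universally axiomatisable logics of infinite depth above $\Sf$, the Horn logic $\Sf$ is the only one for which the conclusion of (I) holds. We also extend the non-transitive theorem in (III) to every finite width, answer the question in (III) negatively, and show that the hypotheses of the main theorem cannot be relaxed in several natural ways.

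Section~\ref{defs} fixes the terminology. The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}. Section~\ref{disc} describes what remains open.

\section{Logics, frames and trees}\label{defs}

We use standard notions of modal logic as in \cite{CZ97,GKWZ03}. All logics are normal, and frames are Kripke frames. We write $\Fr L$ for the class of frames for $L$, and $\Log\mathcal C$ for the logic of a class $\mathcal C$ of frames. We say that $x$ \emph{sees} $y$ if $xRy$, and write $R^=$ for the reflexive closure of $R$. We put $\Box^+\psi=\psi\land\Box\psi$ and $\D^+\psi=\psi\lor\D\psi$. A frame is \emph{infinitely branching} if some point has infinitely many successors. The logics $\K$, $\Sv$ and $\Diff$ all have such frames.

The \emph{product} $\F_0\times\F_1$ of frames $\F_i=(W_i,R_i)$ is the 2-frame on $W_0\times W_1$ whose $i$th relation moves coordinate $i$ along $R_i$ and fixes the other coordinate. For Kripke complete $L_0$ and $L_1$, the logic $L_0\times L_1$ is determined by all $\F_0\times\F_1$ with $\F_i\in\Fr L_i$. We let $[L_0,L_1]^{\com}$ be the extension of $L_0\oplus L_1$ by the first two axioms in \eqref{axioms}. Thus $[L_0,L_1]^{\com}\subseteq[L_0,L_1]\subseteq L_0\times L_1$.

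A frame has \emph{width} $\le k$ if no point has $k+1$ distinct, pairwise unrelated successors. These are the frames for
\[
\BW_k=\K+\Bigl(\bigwedge_{i\le k}\D p_i\to\bigvee_{i\ne j}\D(p_i\land\D^+p_j)\Bigr),
\]
and $\BW_1=\Kt$. A logic is \emph{transitive} if it includes $\Kf$, and has \emph{finite width} if it includes some $\BW_k$. Transitive logics of finite width are Kripke complete \cite{Fine74}. A logic $L$ is \emph{strongly complete} if every $L$-consistent set of formulas is satisfiable in a frame for $L$. Canonical logics, and logics of elementary classes, are strongly complete. A Kripke complete transitive logic is a (\emph{cofinal}) \emph{subframe logic} if its class of frames is closed under (cofinal) subframes. Here a set $V$ of points is cofinal if each point seen from $V$ is in $V$ or sees a point of $V$.

Let $(P,<)$ be a strict partial order. A frame \emph{contains} $P$ if it has pairwise disjoint non-empty sets of points $W_a$ ($a\in P$) such that, for all distinct $a,b\in P$:
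\begin{itemize}
\item if $a<b$, then each point of $W_a$ sees a point of $W_b$;
\item otherwise, no point of $W_a$ sees a point of $W_b$.
\end{itemize}
It \emph{strictly contains} $P$ if, in addition, no point of any $W_a$ sees a point of the same $W_a$. If all the $W_a$ are singletons, we speak of a \emph{copy} of $P$. A frame that contains $P$ also contains all suborders of $P$.

A \emph{tree} is a finite strict partial order with a least element, in which the predecessors of each element form a chain. A transitive frame containing a tree has a copy of it, obtained by choosing points from the root upwards. If $\ell$ is a leaf of a tree $T$, then $T[\ell/P]$ is the result of replacing $\ell$ by the order $P$. We use this with
\begin{itemize}
\item the chain $n=(\{0,\dots,n-1\},>)$;
\item the infinite descending chain $\omega^*=(\omega,>)$;
\item the union $m\pl n$ of two disjoint, mutually incomparable chains $m$ and $n$.
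\end{itemize}
A Kripke complete transitive logic has \emph{infinite depth} if each finite chain is contained in one of its frames.

\section{Results}\label{results}

\begin{theorem}\label{t:fork}
Let $T$ be a tree, $\ell$ a leaf of $T$ other than the root, and $m\ge1$. Let $L$ be a bimodal logic such that
\begin{itemize}
\item $[\Kf,\K]\subseteq L$,
\item $\F_0\times\F_1$ is a frame for $L$, where $\F_0$ contains $T[\ell/\omega^*]$ and $\F_1$ is infinitely branching, and
\item there is no finite frame $(W,R_0,R_1)$ for $L$ such that $(W,R_0)$ contains $T[\ell/m\pl m]$.
\end{itemize}
Then $L$ lacks the fmp. The same holds with `strictly contains' in place of `contains'.
\end{theorem}

If $T$ is the two-element chain, then $T[\ell/\omega^*]$ is $(\omega+1,>)$, and $T[\ell/1\pl1]$ is the fork forbidden by weak connectedness. So \cite[Thm.~2]{Kur17} follows from the smallest case of Theorem~\ref{t:fork}. Having arbitrary $T$ and $m$ is what allows the theorem to be iterated.

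\begin{theorem}\label{t:trees}
Let $L_0$ be a transitive logic that is strongly complete, or a cofinal subframe logic, or of finite width. Let $L$ be a bimodal logic such that
\begin{itemize}
\item $[L_0,\K]\subseteq L\subseteq\Log(\Fr L_0\times\{\F_1\})$ for some infinitely branching $\F_1$, and
\item the frames for $L_0$ contain all finite chains, but not all trees.
\end{itemize}
Then $L$ lacks the fmp. The same holds with `strictly contain' in place of `contain'.
\end{theorem}

\begin{corollary}\label{c:width}
Let $L_0$ be a transitive logic of infinite depth that has finite width, or is a subframe logic properly extending $\GL$ or $\Grz$. Let $L_1$ be a Kripke complete logic with an infinitely branching frame. Then all logics between $[L_0,L_1]$ and $L_0\times L_1$ lack the fmp.
\end{corollary}

Call a transitive logic \emph{universal} if it is determined by a class of frames defined by universal first-order sentences.

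\begin{corollary}\label{c:univ}
Let $L_0$ be a universal transitive logic of infinite depth, let $L_1\in\{\K,\Sv\}$, and let $L$ be $[L_0,L_1]$ or $L_0\times L_1$.
\begin{itemize}
\item[\rm(i)] If $L$ has the fmp, then $L_0\subseteq\Sf$.
\item[\rm(ii)] If $\Sf\subseteq L_0$, then $L$ has the fmp iff $L_0=\Sf$.
\item[\rm(iii)] If $L_0\subseteq\Kft$, then $L$ has the fmp iff $L_0=\Kf$.
\end{itemize}
\end{corollary}

Bounded width destroys the fmp without transitivity too. For $k\ge1$, let $\G_k$ be obtained from $(\omega+1,>)$ by adding, for each $\alpha\le\omega$, $k-1$ new points that see nothing and are seen by $\alpha$ only. Then $\G_k$ has width $\le k$. The case $k=1$ of the next theorem gives \cite[Thm.~1]{Kur17}.

\begin{theorem}\label{t:nontrans}
Let $k\ge1$, and let $L$ be a bimodal logic such that
\begin{itemize}
\item $[\BW_k,\K]\subseteq L$, and
\item $\G_k\times\F_1$ is a frame for $L$, where $\F_1$ is infinitely branching.
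\end{itemize}
Then $L$ lacks the fmp.
\end{theorem}

If both components have bounded width, then we can do without confluence.

\begin{theorem}\label{t:com}
A bimodal logic $L$ lacks the fmp in each of the following cases:
\begin{itemize}
\item[\rm(i)] $[L_0,L_1]^{\com}\subseteq L\subseteq L_0\times L_1$, where $L_0$ and $L_1$ are transitive logics of finite width and infinite depth;
\item[\rm(ii)] $[\Kt,\Kt]^{\com}\subseteq L$, and $(\omega+1,>)\times(\omega+1,>)$ is a frame for $L$.
\end{itemize}
\end{theorem}

\begin{corollary}
The logics $[\Kt,\Kt]^{\com}$, $[\Kft,\Kft]^{\com}$ and $[\Sft,\Sft]^{\com}$ lack the fmp.
\end{corollary}

Finally, we show that Theorems~\ref{t:fork} and~\ref{t:nontrans} need all three interaction axioms. We also show that their frames $\F_0$ and $\G_k$ cannot be replaced by $(\omega+1,>)$ once width two is allowed. A \emph{fan} is an irreflexive tree-shaped frame, possibly infinite, that consists of a root and its leaves.

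\begin{theorem}\label{t:sharp}
Let $\G$ be the product of $(\omega+1,>)$ and the countably infinite fan. Let $L^*$ be
\begin{itemize}
\item the extension of $\Kft\oplus\K$ by any two of the axioms in \eqref{axioms}, or
\item the commutator $[\Kf+\BW_2,\K]$.
\end{itemize}
Then there is a logic $L\supseteq L^*$ with the fmp such that $\G$ is a frame for $L$.
\end{theorem}

\section{Proofs}\label{proofs}

We begin with tools for a single transitive relation $R$, with operators $\D$ and $\Box$. Up to the end of the proof of Theorem~\ref{t:trees}, everything has a plain and a \emph{strict} reading. In the latter, `contains' means `strictly contains', and copies consist of irreflexive points. We indicate where the two readings differ.

Fix a tree $T$ with root $o$, and a leaf $\ell\ne o$ with parent $\pi$. Take variables $t$, $q$ and $c_\tau$ ($\tau\in T$), and write $a$ for $c_\ell$. Put
\[
\tree=c_o\land\Box^+\Bigl(\bigwedge_{\tau<\sigma}(c_\tau\to\D c_\sigma)\land\bigwedge_{\tau\not\le\sigma}(c_\tau\to\Box^+\neg c_\sigma)\Bigr).
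\]
In the strict reading, $\tree$ has the further conjuncts $\Box^+(c_\tau\to\Box\neg c_\tau)$ for $\tau\ne\ell$. A transitive frame contains $T$ iff $\tree$ is satisfiable in it (in the strict reading, together with $\Box^+(a\to\Box\neg a)$). So containing a given tree is always expressed by the satisfiability of a formula.

\begin{lemma}\label{l:graft}
Let $o=\tau_0<\dots<\tau_k=\pi$ be the predecessors of $\ell$. Suppose that, in a transitive model, $y_0\models\tree$, $y_0R\dots Ry_k$, and $y_i\models c_{\tau_i}$ for $i\le k$. If $y_k$ sees all points of a copy of $P$ made of $a$-points, then the frame contains $T[\ell/P]$.
\end{lemma}

\begin{proof}
Represent $\tau_i$ by $y_i$. Going upwards, represent each remaining $\sigma\ne\ell$ by a $c_\sigma$-point seen by the representative of its parent. Transitivity gives the required edges. If $\tau\not\le\sigma$, then by $\tree$ no chosen $c_\tau$-point equals or sees a $c_\sigma$-point. Together with the copy of $P$, this gives a copy of $T[\ell/P]$.
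\end{proof}

Next we define two ranks. To cope with reflexive points we use the `tick trick' of \cite{Spaan93,GKWZ05}. In a transitive model, call $wRw'$ a \emph{step}, and write $w\step w'$, if both points satisfy $a$ and exactly one of them satisfies $t$. In the strict reading we drop the condition on $t$. For an $a$-point $w$, let
\begin{itemize}
\item $\rho(w)$ be the supremum of the lengths of the $\step$-paths starting at $w$;
\item $\delta(w)$ be the supremum of the lengths of those among them that end in a point satisfying $\D^+q$, and $\delta(w)=-1$ if there is no such path.
\end{itemize}
Paths of length $0$ are allowed, and both ranks may be $\infty$. Clearly $\delta(w)\le\rho(w)$.

\begin{lemma}\label{l:rank}
Let $f\in\{\rho,\delta\}$, and let $w,w'$ be $a$-points.
\begin{itemize}
\item[\rm(r1)] If $wRw'$, then $f(w)\ge f(w')$.
\item[\rm(r2)] If $w\step w'$ and $f(w')\ge0$, then $f(w)\ge f(w')+1$.
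\item[\rm(r3)] If $0<f(w)<\infty$, then there is a step from $w$ to a point of $f$-rank $f(w)-1$. If $f(w)=\infty$ and the model is finite, then there is a step from $w$ to a point of $f$-rank $\infty$.
\item[\rm(r4)] For each $n<\omega$, the $a$-points of $f$-rank $\ge n$ are defined by a formula $[f\ge n]$. The formula $[\rho\ge n]$ has no variables other than $a$ and $t$, and $[\delta\ge0]$ is $a\land\D^+q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi=\top$ if $f=\rho$, and $\psi=\D^+q$ if $f=\delta$. Note that $\psi$ is inherited by $R$-predecessors. Item (r2) is clear. For (r1), if $wRw'$ is not a step, then $w$ and $w'$ agree on $t$. So $w$ can replace $w'$ as the first point of any path ending in a $\psi$-point. For (r3), take the second point of a longest path in the first case. In the second case, use that $w$ has finitely many successors. For (r4), the diamond of $\step$ is
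\[
\blacklozenge\chi=a\land\Bigl(\bigl(t\land\D(a\land\neg t\land\chi)\bigr)\lor\bigl(\neg t\land\D(a\land t\land\chi)\bigr)\Bigr),
\]
or $a\land\D(a\land\chi)$ in the strict reading. If a path ends in a $\psi$-point, then so do its initial segments. Hence we can take $[f\ge n]=a\land\blacklozenge^n\psi$.
\end{proof}

We write $[f>n]$ for $[f\ge n+1]$, and $[f=n]$ for $[f\ge n]\land\neg[f>n]$.

Suppose a transitive frame contains $T[\ell/\omega^*]$, as witnessed by sets $W_\tau$ ($\tau\ne\ell$) and $W_n$ ($n<\omega$). The \emph{standard valuation} makes $c_\tau$ true exactly on $W_\tau$, $a$ on the union of the $W_n$, and $t$ on the union of the $W_n$ with $n$ odd. Then $\tree$ holds on $W_o$, and $\rho=n$ on $W_n$. If $q$ is true exactly on $W_j$, then on $W_n$ we have $\delta=n-j$ for $n\ge j$, and $\delta=-1$ otherwise. The same applies with a finite chain in place of $\omega^*$.

\begin{proof}[Proof of Theorem~\ref{t:fork}]
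We use the notions above for $R_0$. Let $\varphi$ be the conjunction of $\tree$ and
\begin{align}
&\Box_0^+\bigl((c\to\Box_1c)\land(\neg c\to\Box_1\neg c)\bigr),\quad\text{for }c\in\{t\}\cup\{c_\tau:\tau\in T\},\label{inv}\\
&\Box_0^+\bigl(c_\pi\lor[\rho>2m]\to\D_0[\rho=2m]\bigr),\label{start}\\
&\Box_0\bigl([\rho\ge2m]\to\D_1[\delta=2m]\bigr),\label{mark}\\
&\Box_0^+\Box_1\bigl((c_\pi\land\D_0q)\lor[\delta>4m]\to\D_0[\delta=4m]\bigr).\label{pred}
\end{align}
As in \cite{Kur17}, the formula places a marker above each point of the chain and asks for points lying a fixed distance before the marker. Without weak connectedness this does not produce infinitely many points. In a finite model it produces two points that $\rho$ and $\delta$ put in conflicting order.

\begin{lemma}\label{l:sat}
$\varphi$ is satisfiable in $\F_0\times\F_1$.
\end{lemma}

\begin{proof}
The frame $\F_0$ is transitive, as $\Kf\subseteq L$. Let $s$ be a point of $\F_1$ with distinct successors $s_0,s_1,\dots$. Evaluate $t$ and the $c_\tau$ by the standard valuation in the first coordinate, and let $q$ be true exactly on the sets $W_j\times\{s_j\}$. At any point of $W_o\times\{s\}$, the formulas $\tree$, \eqref{inv} and \eqref{start} clearly hold. For \eqref{mark}, if $n\ge2m$ then $\delta=2m$ on $W_n\times\{s_{n-2m}\}$. A point satisfying the antecedent in \eqref{pred} lies in $W_\pi\times\{s_j\}$, or in $W_n\times\{s_j\}$ with $n>j+4m$, for some $j$. So it sees a point of $W_{j+4m}\times\{s_j\}$, where $\delta=4m$.
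\end{proof}

\begin{lemma}\label{l:fin}
Let $(W,R_0,R_1)$ be a finite frame with transitive $R_0$ that satisfies {\rm(lcom)}, {\rm(rcom)} and {\rm(conf)}. If $\varphi$ is satisfiable in it, then $(W,R_0)$ contains $T[\ell/m\pl m]$.
\end{lemma}

\begin{proof}
Fix a model on this frame and a point $r$ satisfying $\varphi$.

\begin{claim}\label{cl:bisim}
If $rR_0^=x$ and $xR_1y$, then $x$ and $y$ agree on all formulas built from $t$ and the $c_\tau$ using Booleans and $\D_0$. In particular, if they are $a$-points, then $\rho(x)=\rho(y)$.
\end{claim}

\begin{proof}
By induction on formulas. Variables are covered by \eqref{inv}. For $\D_0$, use (conf) to pass from $x$ to $y$, and (rcom) to pass from $y$ to $x$. The last statement follows by (r4).
\end{proof}

Call a pair $(v,w)$ of $a$-points an \emph{inversion} if $\rho(v)\le\rho(w)<\infty$ and $\delta(v)\ge\delta(w)+2m$.

\begin{claim}\label{cl:inv}
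A point that $R_0$-sees both members of an inversion sees all points of a copy of $m\pl m$ made of $a$-points.
\end{claim}

\begin{proof}
We have $2m-1\le\delta(v)\le\rho(v)\le\rho(w)<\infty$. So (r3) gives paths
\[
v=v_0\step\dots\step v_{2m-1}\qquad\text{and}\qquad w=w_0\step\dots\step w_{m-1}
\]
with $\delta(v_i)=\delta(v)-i$ and $\rho(w_j)=\rho(w)-j$. For $m\le i<2m$ and $j<m$, (r1) and (r2) give
\[
\rho(v_i)\le\rho(v)-m<\rho(w_j)\qquad\text{and}\qquad\delta(v_i)>\delta(v)-2m\ge\delta(w_j).
\]
By (r1), $v_i$ and $w_j$ are distinct and neither sees the other. Along each path $\rho$ is finite and strictly decreasing, so neither path has backward edges. Thus $v_m,\dots,v_{2m-1},w_0,\dots,w_{m-1}$ form a copy of $m\pl m$. In the strict reading these points are irreflexive, since a reflexive $a$-point then has $\rho=\infty$.
\end{proof}

Let $o=\tau_0<\dots<\tau_k=\pi$ be the predecessors of $\ell$. By $\tree$, there are $r=x_0R_0\dots R_0x_k$ with $x_i\models c_{\tau_i}$. Let $Z$ be the set of $a$-points with $\rho=\infty$ that are $R_0$-successors of $x_k$. If $Z=\emptyset$, put $z=x_k$. Otherwise, as $W$ is finite, we can choose $z\in Z$ such that
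\begin{equation}\label{final}
\text{if $z'\in Z$ and $zR_0z'$, then $z'R_0z$.}
\end{equation}
In both cases $z$ sees a point with $\rho=2m$, by \eqref{start}. Among the $a$-points of finite $\rho$-rank that $z$ sees, let $x$ have the largest $\rho$-rank, say $N$. Then $N\ge2m$. By \eqref{mark} and Claim~\ref{cl:bisim}, there is an $a$-point $u$ such that
\[
xR_1u,\qquad\rho(u)=N,\qquad\delta(u)=2m .
\]

\begin{claim}\label{cl:y}
There is $y$ such that $zR_1yR_0u$ and $y\models\D_0[\delta=4m]$.
\end{claim}

\begin{proof}
If $Z=\emptyset$, then (lcom) gives $y$ with $zR_1yR_0u$. We have $y\models c_\pi$ by Claim~\ref{cl:bisim}, and $y\models\D_0q$ because $u\models\D_0^+q$. So \eqref{pred} applies.

Otherwise, (r3) gives a path $z=z_0\step\dots\step z_{4m+1}$ within $Z$. By \eqref{final}, $z_{4m+1}R_0zR_0x$. Applying (lcom) backwards from $u$, we obtain $z'_0R_0\dots R_0z'_{4m+1}R_0u$ with $z_iR_1z'_i$ for all $i$. By Claim~\ref{cl:bisim}, the $z'_i$ form a $\step$-path, and its last point satisfies $\D_0^+q$. So $\delta(z'_0)>4m$, and \eqref{pred} applies to $y=z'_0$.
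\end{proof}

\begin{claim}\label{cl:found}
The point $y$ $R_0$-sees both members of an inversion.
\end{claim}

\begin{proof}
Take an $a$-point $v$ with $yR_0v$ and $\delta(v)=4m$. By (rcom), $zR_0x'R_1v$ for some $x'$, which is an $a$-point with $\rho(x')=\rho(v)$. If $\rho(v)$ is finite, then $\rho(v)\le N$ by the choice of $N$, and $(v,u)$ is an inversion.

Suppose $\rho(v)=\infty$. By (r3), a path of $4m+1$ steps leads from $v$ to a point $e$ with $\rho(e)=\infty$. As $\delta(v)=4m$, (r2) gives $\delta(e)=-1$. Since $zR_1yR_0e$, (rcom) gives $z'$ with $zR_0z'R_1e$, and $z'\in Z$ by Claim~\ref{cl:bisim}. So $Z\ne\emptyset$, and $z'R_0zR_0x$ by \eqref{final}. Now (conf), applied to $z'R_1e$ and $z'R_0x$, gives $e'$ with $eR_0e'$ and $xR_1e'$. Then $e'$ is an $a$-point with $\rho(e')=N$, and $\delta(e')=-1$ by (r1). Hence $(u,e')$ is an inversion, and $yR_0e'$.
\end{proof}

As $x_0R_0\dots R_0x_kR_0^=zR_1y$, repeated use of (lcom) gives $y_0R_0\dots R_0y_kR_0^=y$ with $x_iR_1y_i$. By Claim~\ref{cl:bisim}, $y_0\models\tree$ and $y_i\models c_{\tau_i}$. The lemma now follows from Claims~\ref{cl:inv} and~\ref{cl:found} and Lemma~\ref{l:graft}.
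\end{proof}

By Lemma~\ref{l:sat}, $\neg\varphi\notin L$. By Lemma~\ref{l:fin}, $\neg\varphi$ is valid in every finite frame for $L$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:trees}]
Theorem~\ref{t:fork} takes an infinite chain and returns only finite ones. To iterate it we need a passage to the limit.

We use Fine's completeness theorem for finite width in the following form, which is what its proof establishes \cite{Fine74} (see also \cite[Section~10.4]{CZ97}). Let $\M$ be the canonical model, over finitely many variables, of a transitive logic $L'$ of finite width. Call a point $w$ \emph{non-eliminable} if some formula holds at $w$ and fails at all $u$ such that $wRu$ but not $uRw$. Then:
\begin{itemize}
\item[(F1)] every formula true at a point $w$ is true at some non-eliminable $u$ with $wR^=u$;
\item[(F2)] the restriction of $\M$ to the non-eliminable points is based on a frame for $L'$, and its points satisfy the same formulas as they do in $\M$.
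\end{itemize}

\begin{lemma}\label{l:limit}
Let $L_0$ be a transitive logic that is strongly complete, or a cofinal subframe logic, or of finite width. Let $\ell$ be a leaf of a tree $T$ other than the root. If each $T[\ell/n]$ is contained in a frame for $L_0$, then so is $T[\ell/\omega^*]$.
\end{lemma}

\begin{proof}
Put
\[
\Gamma=\{\tree\}\cup\{\Box^+(c_\pi\to\D[\rho=n]):n<\omega\}.
\]
The standard valuations show that every finite subset of $\Gamma$ is satisfiable in a frame for $L_0$. So $\Gamma$ is $L_0$-consistent. If $\Gamma$ holds at a point $w$ of a transitive model, then its frame contains $T[\ell/\omega^*]$. Indeed, by (r1)--(r3), this is witnessed by the truth sets of $c_\tau$ ($\tau\ne\ell$) and $[\rho=n]$ ($n<\omega$) in the submodel generated by $w$. This settles the strongly complete case.

Let $L_0$ have finite width. As $\Gamma$ has finitely many variables, it holds at a point $w$ of the canonical model over these variables. By (F1), there is a non-eliminable $u$ with $wR^=u$ and $u\models c_o$. Apart from $c_o$, all conjuncts in $\Gamma$ begin with $\Box^+$, so $u\models\Gamma$. By (F2), $\Gamma$ is satisfiable in a frame for $L_0$.

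Finally, let $L_0$ be a cofinal subframe logic. It has the fmp \cite{Zakh96}, so for each $n$ some finite frame for $L_0$ has a copy of $T[\ell/n]$. Take the cofinal subframe consisting of this copy and one point from each final cluster disjoint from it. Identify all the reflexive added points, and likewise all the irreflexive ones. This is a p-morphism. Its image is a frame for $L_0$ that contains $T[\ell/n]$ and has width $\le k+2$, where $k$ is the number of leaves of $T$. The logic of all these images has finite width and includes $L_0$. Now apply the previous case to that logic.
\end{proof}

Suppose now that $L$ has the fmp. For a tree $S$, let $S^{(n)}$ be obtained by replacing every leaf with the chain $n$. Call $S$ \emph{good} if each $S^{(n)}$, $n\ge1$, is contained in a frame for $L_0$. The one-point tree, whose root counts as a leaf, is good by assumption.

Let $S$ be good, and let $S'$ be obtained by giving a leaf $\lambda$ of $S$ two children. We show that $S'$ is good. Fix $n\ge1$. Let $T$ be obtained from $S$ by giving $\lambda$ a single child $\ell$ and replacing every other leaf with the chain $n$. Each $T[\ell/j]$ is a suborder of $S^{(n+j+1)}$. So by Lemma~\ref{l:limit}, some frame $\F_0$ for $L_0$ contains $T[\ell/\omega^*]$. As $\F_0\times\F_1$ is a frame for $L$, Theorem~\ref{t:fork} gives a frame $(W,R_0,R_1)$ for $L$ such that $(W,R_0)$ contains $T[\ell/n\pl n]=S'^{(n)}$. Since $(W,R_0)$ is a frame for $L_0$, the tree $S'$ is good.

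It follows that all complete binary trees are good. Every tree is isomorphic to a suborder of one of these. So the frames for $L_0$ contain all trees, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:width}]
A frame of width $\le k$ does not contain the tree consisting of a root and $k+1$ leaves. If the frames for a subframe logic $L_0\supseteq\GL$ contain all trees, then all finite irreflexive trees are frames for $L_0$, and so $L_0=\GL$. The same argument applies to $\Grz$, with reflexive trees. So in each case Theorem~\ref{t:trees} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:univ}]
Let $L_0=\Log\mathcal C$ for a universal class $\mathcal C$, so that $L_0$ is strongly complete. Suppose $L$ has the fmp. By Theorem~\ref{t:trees}, every tree is contained in a frame for $L_0$. As this is expressed by the satisfiability of a formula, every tree has a copy in a member of $\mathcal C$.

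Let $\mathfrak H$ be a finite rooted transitive frame, and let $U$ be the set of finite paths from its root, ordered by proper extension. Every finite subset of $U$ lies in a tree that is a suborder of $U$. By compactness and closure under substructures, $\mathcal C$ has a member that is $U$ with some points made reflexive. If $\mathfrak H$ is reflexive, then sending each path to its last point is a p-morphism from this member onto $\mathfrak H$. So $L_0\subseteq\Sf$, which proves (i) and the `only if' part of (ii).

If $L_0\subseteq\Kft$, then the frames for $L_0$ strictly contain all finite chains, and we can use the strict reading. Then $U$ itself is in $\mathcal C$, and the map above is a p-morphism for every $\mathfrak H$. So $L_0=\Kf$. The `if' parts of (ii) and (iii) are the results quoted in item (I) of Section~\ref{intro}.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:nontrans}]
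We use up the spare width and then follow the argument for \cite[Thm.~1]{Kur17}. For a tuple $\bar c=(c_1,\dots,c_{k-1})$ of variables, put
\[
\side(\bar c)=\bigwedge_j\D_0\Bigl(\Box_0\bot\land c_j\land\bigwedge_{j'\ne j}\neg c_{j'}\Bigr),\qquad\free(\bar c)=\bigwedge_j\Box_0^+\neg c_j .
\]
If $R_0$ has width $\le k$ and $w\models\side(\bar c)$, then any two $R_0$-successors of $w$ that satisfy $\free(\bar c)$ are equal or related. Take a second tuple $\bar d$, and put
\begin{align*}
\alpha&=q\land\Box_0\neg q\land\Box_0\Box_0\neg q\land\free(\bar c)\land\free(\bar d),\\
\beta&=\D_0q\land\Box_0\Box_0\neg q\land\free(\bar c)\land\side(\bar d)\land\Box_0(\Box_0\bot\lor\free(\bar d)),\\
\chi&=\D_1\D_0(\alpha\land\Box_0\Box_0\bot)\land\Box_1\bigl(\D_0\alpha\to\side(\bar c)\land\D_0\beta\bigr)\land\Box_0(\D_1\beta\to\D_1\alpha).
\end{align*}

Let $s$ be a point of $\F_1$ with distinct successors $s_0,s_1,\dots$. In each row $\G_k\times\{s_n\}$, make $q$ true at $n$, $c_j$ at the $j$th new point of $\omega$, and $d_j$ at the $j$th new point of $n+1$. Make all variables false elsewhere. Then $\alpha$ holds exactly at the points $(n,s_n)$, $\beta$ holds exactly at the points $(n+1,s_n)$, and $\chi$ holds at $(\omega,s)$.

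Now let $\chi$ hold at a point $r$ of a model based on a frame for $L$. Let $h(w)$ be the supremum of the lengths of the $R_0$-paths from $w$. By (conf) and (rcom), $wR_1w'$ implies $h(w)=h(w')$. By the first conjunct of $\chi$, there are $y,u$ with $rR_1yR_0u$, $u\models\alpha$ and $h(u)<\infty$. Given any such $y$ and $u$, we find another such pair with larger $h$. This shows that the frame is infinite.

We have $y\models\side(\bar c)$, and $yR_0v$ for some $v\models\beta$. As $v$ sees a $q$-point, $\alpha$ excludes both $u=v$ and $uR_0v$. So $vR_0u$. Let $vR_0w$, where $w$ has an $R_0$-successor. Then $w\models\free(\bar d)$, so $w$ and $u$ are equal or related. Since $v\models\Box_0\Box_0\neg q$, we cannot have $wR_0u$, and so $h(w)\le h(u)$. Hence $h(v)=h(u)+1$. By (rcom), $rR_0xR_1v$ for some $x$. By $\chi$, $xR_1u'$ for some $u'\models\alpha$, and $h(u')=h(x)=h(v)$. By (lcom), $rR_1y'R_0u'$ for some $y'$.
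\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:com}]
In both parts we generate a staircase, an idea that goes back to \cite{GKWZ05} and \cite[Thm.~3]{Kur17}. Here it runs backwards along both relations. In a frame with (lcom) and (rcom), a point $w$ satisfies $rR_0\circ R_1w$ iff $rR_1\circ R_0w$. We write $Q(r)$ for the set of such $w$. We start with the simpler part.

\smallskip
(ii) Take variables $p_0,p_1$ and the conjunction of $\D_1\D_0(p_0\land\Box_1\neg p_1)$ with the formulas
\[
\Box_{1-i}\bigl(\D_ip_i\to\D_i(p_{1-i}\land\neg p_i\land\Box_i\Box_i\neg p_i)\bigr),\qquad\Box_{1-i}\Box_i(p_i\to\Box_i\neg p_{1-i})\qquad(i=0,1).
\]
It holds at $(\omega,\omega)$ if $p_0$ is true exactly at the points $(n,n)$, and $p_1$ exactly at the points $(n+1,n)$, for $n<\omega$.

Suppose it holds at $r$ in a model based on a frame for $L$. Take $w_0\in Q(r)$ satisfying $p_0\land\Box_1\neg p_1$. Suppose that $w_n\in Q(r)$ satisfies $p_i$, where $i=n\bmod2$. Choose $y$ with $rR_{1-i}yR_iw_n$, and then $w_{n+1}$ such that $yR_iw_{n+1}$ and
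\[
w_{n+1}\models p_{1-i}\land\neg p_i\land\Box_i\Box_i\neg p_i .
\]
Then $w_{n+1}\in Q(r)$, $w_{n+1}\ne w_n$, and $w_nR_iw_{n+1}$ fails. So $w_{n+1}R_iw_n$ by weak connectedness. Moreover, $w_n$ is the only $R_i$-successor of $w_{n+1}$ that satisfies $p_i$: two distinct ones would be related, contrary to $\Box_i\Box_i\neg p_i$.

If the frame is finite, then there is a least $n$ such that $w_n=w_{n+2j}$ for some $j\ge1$. If $n>0$, uniqueness gives $w_{n-1}=w_{n-1+2j}$. If $n=0$, then $w_0R_1w_{2j-1}$ and $w_{2j-1}\models p_1$. Both are impossible.

\smallskip
(i) We use the plain reading. Let $T_k$ be the tree consisting of a root and $k$ leaves, one of which is $\ell$. For $i=0,1$, let $k_i$ be the largest $k$ such that each $T_k[\ell/n]$ is contained in a frame for $L_i$. It exists because $L_i$ has infinite depth and finite width. By Lemma~\ref{l:limit}, some frame $\F_i$ for $L_i$ contains $T_{k_i}[\ell/\omega^*]$, as witnessed by sets $W^i_\tau$ and $W^i_n$. By maximality, there is $m\ge1$ such that, for both $i$,
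\begin{equation}\label{omit}
\text{no frame for $L_i$ contains $T_{k_i+1}[\ell/m]=T_{k_i}[\ell/1\pl m]$.}
\end{equation}

Define $\tree^i$, $a^i$, $t^i$, $q^i$, $\step_i$, $\rho^i$ and $\delta^i$ as before, for the tree $T_{k_i}$ and the relation $R_i$, using disjoint sets of variables for $i=0,1$. Put $p_i=a^0\land a^1\land[\delta^i=m]$. Let $\psi$ be the conjunction of the following formulas, for $i=0,1$:
\begin{align}
&\Box_0^+\Box_1^+\bigl((c\to\Box_{1-i}c)\land(\neg c\to\Box_{1-i}\neg c)\bigr),\quad\text{for }c\in\{a^i,t^i\},\label{inv2}\\
&\D_1\D_0(p_0\land[\rho^0=2m]),\label{start2}\\
&\Box_{1-i}\bigl(\D_ip_i\to\tree^i\land\D_i(p_{1-i}\land[\delta^i=2m+1])\bigr).\label{pred2}
\end{align}

In $\F_0\times\F_1$, use the standard valuation in each coordinate, and write $\langle h,j\rangle$ for $W^0_h\times W^1_j$. For $j\ge m$, make $q^0$ true on $\langle j,j\rangle$ and $q^1$ on $\langle j+2m+1,j-m\rangle$, and nowhere else. Then $p_0$ holds exactly on the sets $\langle j+m,j\rangle$, and $p_1$ exactly on the sets $\langle j+2m+1,j\rangle$, for $j\ge m$. Also, $\delta^0=2m+1$ on $\langle j+2m+1,j\rangle$, and $\delta^1=2m+1$ on $\langle j+2m+1,j+m+1\rangle$. So $\psi$ holds on $W^0_o\times W^1_o$.

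Now let $\psi$ hold at $r$ in a model based on a frame for $L$. We may assume that $r$ generates the model. By transitivity, commutativity and \eqref{inv2}, the values of $a^i$ and $t^i$ then never change along $R_{1-i}$.

A \emph{walk} is a finite sequence of points satisfying $a^0\land a^1$, each joined to the next by an $R_0$-edge or an $R_1$-edge. Let $\Delta(w)$ be the supremum of those $n$ for which some walk from $w$ has at least $n$ $\step_0$-steps and at least $n$ $\step_1$-steps. By commutativity, two consecutive edges of different directions in a walk can be interchanged. By the previous paragraph, the result is a walk with the same numbers of steps. So, for either $i$, a walk can be rearranged so that its $R_i$-edges come first. In particular, $\Delta(w)\le\rho^0(w)$ by (r1) and (r2).

\begin{claim}\label{cl:stair}
Let $w\in Q(r)$ satisfy $p_i$, and let $\Delta(w)<\infty$. Then there is $v\in Q(r)$ satisfying $p_{1-i}$ such that $\Delta(v)<\infty$ and some walk from $v$ to $w$ has a $\step_i$-step.
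\end{claim}

\begin{proof}
Take $y$ with $rR_{1-i}yR_iw$. By \eqref{pred2}, $y\models\tree^i$, and $yR_iv$ for some $v\models p_{1-i}$ with $\delta^i(v)=2m+1$. We use the following observation. Let $e,e_1,\dots,e_m$ be $a^i$-points that $y$ sees via $R_i$, where $e_1\step_i\dots\step_ie_m$ and $\delta^i$ strictly decreases along this path. Then
\begin{equation}\label{compare}
e_1R_i^=e\quad\text{or}\quad eR_i^=e_m .
\end{equation}
Indeed, otherwise these points form a copy of $1\pl m$, and Lemma~\ref{l:graft} contradicts \eqref{omit}.

By (r3), there is a path $v\step_iv_1\step_i\dots\step_iv_m$ with $\delta^i(v_j)=2m+1-j$. As $\delta^i(v_m)>m=\delta^i(w)$, we cannot have $wR_i^=v_m$. So $v_1R_i^=w$ by \eqref{compare}, which gives the required walk.

There is also a path $w=w_1\step_i\dots\step_iw_m$ with $\delta^i(w_j)=m+1-j$. Consider a walk from $v$ with at least $n+2m+2$ steps of each kind, arranged so that its $R_i$-edges come first. Let $e$ be the point reached by its $(2m+2)$nd $\step_i$-step. Then $yR_ie$ and $\Delta(e)\ge n$, and $\delta^i(e)=-1$ by (r1) and (r2). So $eR_i^=w_m$ is impossible, and $wR_i^=e$ by \eqref{compare}. Hence $\Delta(w)\ge n$. It follows that $\Delta(v)\le\Delta(w)+2m+2$.
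\end{proof}

Starting from \eqref{start2} and applying Claim~\ref{cl:stair} repeatedly, we obtain points $u_0,u_1,\dots$ of finite $\Delta$-rank. There is a walk from $u_{n+2}$ to $u_n$ with a step of each kind, so $\Delta(u_{n+2})>\Delta(u_n)$. Therefore the frame is infinite.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $L$ be the logic of all finite frames for $L^*$. We have to show that each formula $\varphi$ satisfiable in $\G$ is satisfiable in a finite frame for $L^*$. Let $s$ be the root of the fan. Replacing $\varphi$ by $\D_1^+\D_0^+\varphi$, we may assume that it holds at $(\omega,s)$ in a model on $\G$. Let $\tp(i,y)$ be the set of subformulas of $\varphi$ true at $(i,y)$.

In each case we label a finite frame for $L^*$ by such sets, one of them being $\tp(\omega,s)$. We do this so that a subformula $\D_j\psi$ is in the label of a point iff $\psi$ is in the label of one of its $R_j$-successors. By induction on formulas, the labels then define a model satisfying $\varphi$.

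Say that $N$ \emph{settles} $y$ if each subformula true at some $(i,y)$ with $i<\omega$ is true at some $(i,y)$ with $i<N$. All large $N$ do so. Say that a set $Y$ of leaves \emph{serves} $i\le\omega$ if for each $\D_1\psi\in\tp(i,s)$ there is $y\in Y$ with $\psi\in\tp(i,y)$. Each $i$ is served by a finite set.

\smallskip
\emph{Without} (lcom). Take a finite $Y_0$ serving $\omega$, an $N$ settling $s$ and all members of $Y_0$, and a finite $Y\supseteq Y_0$ serving all $i<N$. The subframe of $\G$ on $\bigl(N\times(Y\cup\{s\})\bigr)\cup\bigl(\{\omega\}\times(Y_0\cup\{s\})\bigr)$ satisfies (rcom) and (conf). Label it by $\tp$.

\smallskip
\emph{Without} (rcom). Take $N$ settling $s$, a finite $Y$ serving $\omega$ and all $i<N$, and $N'\ge N$ settling all members of $Y$. The subframe of $\G$ on $\bigl((N\cup\{\omega\})\times\{s\}\bigr)\cup\bigl((N'\cup\{\omega\})\times Y\bigr)$ satisfies (lcom) and (conf). Label it by $\tp$.

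\smallskip
\emph{Without} (conf). Take $N$ such that each value $\tp(i,s)$ with $N\le i<\omega$ occurs for infinitely many $i$. Identify $(i,s)$ with $(j,s)$ if $N\le i,j<\omega$ and these values agree. Take a finite $Y$ serving the first coordinate of one member of each resulting class. Take $N'\ge N$ such that each tuple $(\tp(i,y))_{y\in Y\cup\{s\}}$ with $N'\le i<\omega$ occurs for infinitely many $i$. For $y\in Y$, identify $(i,y)$ with $(j,y)$ if $N'\le i,j<\omega$ and these tuples agree.

Form the quotient of the subframe on $(\omega+1)\times(Y\cup\{s\})$, relating two classes whenever some of their members are related. It is finite, and $\tp$ induces a suitable labelling. Each row consists of the point at $\omega$, a cluster formed by the infinite classes, and a finite chain, in this order. So $R_0$ is transitive and weakly connected. If $(i,y)$ and $(j,y)$ are identified, then so are $(i,s)$ and $(j,s)$, which gives (rcom). If a class in row $s$ sees the class of $(j,s)$, then it has a member $(i,s)$ with $i>j$, which gives (lcom).

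\smallskip
\emph{Width two.} We duplicate a branch, as is common in quasimodel constructions \cite{GKWZ03}. For each leaf $y$ choose a leaf $y^*$ with $\tp(\omega,y^*)=\tp(\omega,y)$, in such a way that only finitely many $y^*$ occur. Take $N$ settling $s$ and all the $y^*$, and a finite $Y$ serving $\omega$ and all $i<N$. Let $\F_0$ be the irreflexive transitive frame in which a root $\omega$ sees two incomparable chains $\{i_e:i<N\}$, $e=0,1$, each ordered by $>$. Let $\F_1$ be the fan with root $s$ and leaves $(y,y^*)$ and $(y^*,y)$, for $y\in Y$. Then $\F_0\times\F_1$ is a finite frame for $L^*$.

Label $(\omega,s)$ by $\tp(\omega,s)$ and $(i_e,s)$ by $\tp(i,s)$. For a leaf $\bar y=(y_0,y_1)$, label $(\omega,\bar y)$ by $\tp(\omega,y_0)=\tp(\omega,y_1)$, and $(i_e,\bar y)$ by $\tp(i,y_e)$. The $\D_0$-formulas at $(\omega,\bar y)$ have witnesses on the chain that follows $y^*$. The $\D_1$-formulas have witnesses because each $y\in Y$ occurs in both coordinates. The remaining conditions are inherited from $\G$.
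\end{proof}

\section{Discussion and open problems}\label{disc}

We have shown that the failure of the fmp found in \cite{Kur17} comes from the omission of a finite tree, of which weak connectedness is the simplest instance. Three questions remain.

\smallskip
(I) The assumption in Theorem~\ref{t:trees} that $L_0$ is strongly complete, a cofinal subframe logic, or of finite width is used only in Lemma~\ref{l:limit}. We have not been able to remove it. Does the theorem hold for every Kripke complete transitive logic? The assumption that some tree is omitted cannot be dropped, as $\Kf$ and $\Sf$ show.

\smallskip
(II) Corollary~\ref{c:univ} decides the fmp for all universal transitive logics of infinite depth, except those that are properly included in $\Sf$ and not included in $\Kft$. Among these the Horn ones have commutators with the fmp \cite{GS98,Sheh05}, and the strict version of Theorem~\ref{t:fork} excludes others. We do not have a full classification.

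\smallskip
(III) By Theorem~\ref{t:com}, the two commutativity axioms together destroy the fmp of $\Kft\oplus\Kft$. Our proof uses both of them. Is one of them enough, alone or together with confluence?

\begin{thebibliography}{99}

\bibitem{BK25}
G.~Bezhanishvili and M.~Khan.
Finite axiomatization of $\mathbf{Grz}\times\mathbf{S5}$ and $\mathbf{GL}\times\mathbf{S5}$.
arXiv:2512.09381, 2025.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\emph{Modal Logic}.
Oxford University Press, 1997.

\bibitem{Fine74}
K.~Fine.
Logics containing K4. Part~I.
\emph{Journal of Symbolic Logic}, 39:31--42, 1974.

\bibitem{GKWZ03}
D.~Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}.
Elsevier, 2003.

\bibitem{GS98}
D.~Gabbay and V.~Shehtman.
Products of modal logics, part~1.
\emph{Logic Journal of the IGPL}, 6:73--146, 1998.

\bibitem{Gab05}
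D.~Gabelaia.
PhD thesis, King's College London, 2005.

\bibitem{GKWZ05}
D.~Gabelaia, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
Products of `transitive' modal logics.
\emph{Journal of Symbolic Logic}, 70:993--1021, 2005.

\bibitem{Kur17}
A.~Kurucz.
Bimodal logics with a `weakly connected' component without the finite model property.
\emph{Notre Dame Journal of Formal Logic}, 58:287--299, 2017.
Theorem numbers refer to arXiv:1502.05834.

\bibitem{SS24}
I.~Shapirovsky and V.~Sliusarev.
Locally tabular products of modal logics.
arXiv:2404.01670, 2024.

\bibitem{Sheh05}
V.~Shehtman.
Filtration via bisimulation.
In \emph{Advances in Modal Logic}, volume~5, pages 289--308. King's College Publications, 2005.

\bibitem{Spaan93}
E.~Spaan.
\emph{Complexity of Modal Logics}.
PhD thesis, University of Amsterdam, 1993.

\bibitem{Zakh96}
M.~Zakharyaschev.
Canonical formulas for K4. Part~II: Cofinal subframe logics.
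\emph{Journal of Symbolic Logic}, 61:421--449, 1996.

\end{thebibliography}

\end{document}
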